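\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Tab}{\mathrm{Tab}}
\numberwithin{equation}{section}

\title{Open non-commutative Donaldson--Thomas invariants\\ of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagao's open non-commutative Donaldson--Thomas invariants count quotients of a rank one module whose behavior at infinity is given by Young diagrams. We treat modules of arbitrary rank on an arbitrary affine toric Calabi--Yau $3$-fold. Here the behavior at infinity has moduli and the torus fixed points are not isolated. We (1) classify the behaviors at infinity by polygons of lattices, (2) show that the generating function of Euler characteristics in rank $r$ is a polynomial of degree $r$ in crystal melting partition functions, and (3) determine all linear relations among the generating functions with given numerical asymptotics. For $\C^3$ this computes the topological vertex in every rank.
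\end{abstract}

\section*{Introduction}

Let $X$ be an affine toric Calabi--Yau $3$-fold, and let $A$ be the non-commutative crepant resolution of $X$ given by a consistent dimer model. For a finitely generated $A$-module $F$, let $\Quot(F,\mathbf v)$ be the scheme of quotients of $F$ with dimension vector $\mathbf v$. We study the series of Euler characteristics
\[
\ZZ_F(\q):=\sum_{\mathbf v}e\bigl(\Quot(F,\mathbf v)\bigr)\,\q^{\mathbf v}.
\]
For an indecomposable projective module, this is the Euler characteristic version of Szendr\H{o}i's non-commutative Donaldson--Thomas theory (\cite{Sze,MR}). Nagao (\cite{Nag}, see also \cite{NY}) replaced the projective module by one whose behavior at infinity is prescribed by Young diagrams. He called the resulting invariants \emph{open}, and computed them by vertex operators when the crepant resolutions of $X$ have no compact divisor. For $X=\C^3$ one obtains the topological vertex (\cite{ORV}). In all these cases $F$ has rank one, and $\ZZ_F$ counts molten crystals.

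In this paper $X$ is arbitrary. We let $F$ be any torsion-free module of rank $r$ and projective dimension at most one, equivariant for the $2$-dimensional torus which preserves the volume form. The condition on the projective dimension says only that $F$ is the largest module with its behavior at infinity (Lemma \ref{lem_max}). For $r\geq2$ such modules vary in continuous families. The torus fixed loci in $\Quot(F,\mathbf v)$ are projective varieties of unbounded dimension, so the problem is no longer one of counting crystals.

We show that it can nevertheless be reduced to counting crystals, by a finite formula. We attach to $F$ a sequence of integers $a=(a_1,\dots,a_n)$ with sum $rk$, and a chain $b$ of lattices in $\C((w))^r$ with steps of dimensions $a_i$. We call $b$ a \emph{polygon}. It determines $F$ among the modules with the same numerical asymptotics, and every polygon occurs (Theorem \ref{thm_class}). Our main formula (Theorem \ref{thm_main}) is
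\[
\ZZ_F=\sum_{T}n_T(b)\cdot\x^{d_T}\cdot\ZZ_{I_{T_1}}\cdots\ZZ_{I_{T_r}} .
\]
The sum is over the semistandard tableaux $T$ of rectangular shape $k\times r$ and content $a$. Each column $T_s$ gives an explicit rank one module $I_{T_s}$, that is, a crystal, and $\x^{d_T}$ is a monomial. The integers $n_T(b)$ depend only on the polygon, and not on $X$ or $A$. The identity holds with a separate variable for each torus weight.

We also prove that the terms on the right are linearly independent. It follows that the generating functions with given numerical asymptotics span a weight space of the coordinate ring of the Grassmannian $\mathrm{Gr}(k,n)$ (Theorem \ref{thm_rel}). The crystals are the Pl\"ucker coordinates, and they satisfy no relations in this weight other than the Pl\"ucker relations.

The closest earlier results in higher rank concern smooth $3$-folds. Gholampour, Kool and Young (\cite{GKY}) treated toric sheaves of rank two by the double dimer model, and obtained a product formula in the reflexive case. Gholampour and Kool (\cite{GK}) expressed $\ZZ_F$ in any rank through the Quot schemes of $\mathcal{E}xt^1(F,\mathcal O)$, whose Euler characteristics then remain to be computed. Quadratic relations for the rank one vertex were used by Jenne, Webb and Young (\cite{JWY}).

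In place of vertex operators we use an action of $\mathfrak{gl}_n$ on constructible functions on polygons. This part of the argument is finite dimensional and its ideas are known. Such actions go back to Ginzburg, Lusztig and Nakajima (\cite{Gin,Lus,Nak}). Fillings of polygons and their Euler characteristics were studied by Fontaine, Kamnitzer and Kuperberg (\cite{FKK}). Cautis, Kamnitzer and Morrison (\cite{CKM}) showed how to write a web in Chevalley generators. For dimer models on a disc, polynomials in Pl\"ucker coordinates were attached to modules in \cite{GLS,JKS1,JKS2} and related to webs in \cite{FLL}. We give full proofs of the finite statements we need. The new point is that an infinite Donaldson--Thomas series is governed by a single finite polygon, and that every polygon arises in this way.

Section \ref{sec_1} translates modules into configurations of lattices, and Section \ref{sec_2} defines the invariants. In Section \ref{sec_3} we construct the polygon of a module. Section \ref{sec_4} contains the finite dimensional argument. The main theorems are proved in Section \ref{sec_5}. In Section \ref{sec_6} we work out an example and state what is not covered.

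\section*{Notations}

We put $\mathcal O:=\C[[w]]$, $K:=\C((w))$ and $\Lambda:=\mathcal O^r$. A \emph{lattice} is a free $\mathcal O$-submodule $L\subset K^r$ of rank $r$. Its \emph{index} is
\[
\dim L/(L\cap\Lambda)-\dim\Lambda/(L\cap\Lambda).
\]
Two lattices are \emph{homothetic} if they differ by a power of $w$. A lattice is determined by its homothety class and its index.

The symbol $\int$ denotes integration of a constructible function with respect to the Euler characteristic $e$. ``Almost all'' means all but finitely many.

\section{Dimer models and lattices}\label{sec_1}

\subsection{Non-commutative crepant resolutions}

Let $M:=\Z^2$. Take a consistent dimer model on the torus $M_\R/M$, and let $G$ be its lift to the plane $M_\R$. We call the vertices of $G$ \emph{nodes}. Let $Q$ be the infinite quiver dual to $G$. Its faces correspond to the nodes and are bounded by oriented cycles. We identify the arrows of $Q$ with the edges of $G$.

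Let $A$ be the Jacobi algebra of the finite quiver $Q/M$. It is $M$-graded, and a graded module is a representation $F=\bigoplus_vF_v$ of $Q$ satisfying the relations. Let $w\in A$ be the central element which acts at each vertex by the cycle around a face.

We use the following standard facts (\cite{Bro,Boc,IU,MR}).
\begin{itemize}
\item[(A1)] The center $R$ of $A$ is the coordinate ring of a Gorenstein toric $3$-fold $X$, and its part of degree zero is $\C[w]$. The divisor of $w$ is the sum of the toric divisors $D_1,\dots,D_p$, which we number cyclically. The algebra $A$ has finite global dimension and is a maximal Cohen--Macaulay $R$-module. It is the endomorphism algebra of a sum of toric divisorial ideals, and the arrows act by monomials.
\item[(A2)] The arrows are invertible in $A[w^{-1}]$. Two paths in $Q$ with the same endpoints, inverse arrows being allowed, differ by a power of $w$. Let $\pi_j(\gamma)$ be the order of vanishing of such a path $\gamma$ along $D_j$. Then $\gamma$ is equal to a path without inverses if and only if $\pi_j(\gamma)\geq0$ for all $j$.
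\item[(A3)] For each $j$ there is a monomial $\chi_j\in R$ which vanishes on all $D_i$ except $D_j$ and $D_{j+1}$, and not on these two. Let $z_j\in M$ be its degree. The cones $C_j:=\R_{\geq0}z_{j-1}+\R_{\geq0}z_j$ form a complete fan, and the degrees occurring in $\C[D_j]$ lie in $C_j$.
\end{itemize}
Every affine Gorenstein toric $3$-fold with a fixed point arises in this way (\cite{Gul,IU}). From now on a path has no inverse arrows.

Since $\pi_j(w)=1$, the arrows $\alpha$ with $\pi_j(\alpha)=1$ form a perfect matching of $G$, also denoted by $\pi_j$. We put $\varepsilon:=\pi_1$. No arrow is invertible in $A$, so the length of a path $\gamma$ is at most $\sum_j\pi_j(\gamma)$. Hence the boundary of a face is a simple cycle. Moreover, by (A2),
\begin{equation}\label{eq_long}
\varepsilon(\gamma)\to\infty\quad\text{if the endpoints of $\gamma$ are fixed and its length tends to $\infty$.}
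\end{equation}

\subsection{Framing modules}

\begin{defn}
A \emph{configuration} $N$ on a subquiver of $Q$ is a family of lattices $N_v\subset K^r$ such that
\begin{equation}\label{eq_conf}
w^{\varepsilon(\alpha)}N_u\subset N_v\subset w^{\varepsilon(\alpha)-1}N_u\qquad\text{for each arrow }\alpha\colon u\to v.
\end{equation}
Its \emph{index function} $h_N$ sends $v$ to the index of $N_v$. We write $N\sim N'$ if $N_v=N'_v$ for almost all $v$.
\end{defn}

Let $F$ be a finitely generated graded $A$-module which is torsion-free over $R$. The $F_v$ are free $\C[w]$-modules of a common rank $r$, the \emph{rank} of $F$. By (A2), the maps $w^{-\varepsilon(\alpha)}\alpha$ identify all the $F_v[w^{-1}]$ with one module $\C[w^{\pm1}]^r$. Completing at $w=0$, we get a configuration on $Q$. The second inclusion in \eqref{eq_conf} is given by the rest of a face containing $\alpha$.

Conversely, a configuration on $Q$ gives a graded module: intersect the lattices with $\C[w^{\pm1}]^r$ and let $\alpha$ act by $w^{\varepsilon(\alpha)}$. We use the same letter for a configuration and its module.

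\begin{defn}
A \emph{framing module} is a finitely generated torsion-free graded $A$-module of projective dimension at most one.
\end{defn}

By the Auslander--Buchsbaum formula for $A$ (see \cite{IW}), the last condition means that the depth over $R$ is at least two at every closed point.

\begin{lem}\label{lem_max}
\textup{(1)} If $F$ is a framing module and $N\sim F$, then $N\subset F$.

\noindent\textup{(2)} For a finitely generated configuration $N$ on $Q$, there is a unique framing module $F$ with $F\sim N$.
\end{lem}

\begin{proof}
(1) The module $N+F$ is torsion-free and $(N+F)/F$ has finite length. Since $F$ has depth at least two, this quotient is zero.

(2) Let $N^{**}$ be the reflexive hull over $R$. Let $F\subset N^{**}$ be the preimage of the largest finite dimensional submodule of $N^{**}/N$. Then $N^{**}$ has depth at least two and $N^{**}/F$ has depth at least one. So $F$ has depth at least two. Uniqueness follows from (1).
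\end{proof}

\section{Definition of the invariants}\label{sec_2}

\begin{defn}
The \emph{open non-commutative Donaldson--Thomas invariants} of a framing module $F$ are the numbers $e(\Quot(F,\mathbf v))$. Their generating function is $\ZZ_F(\q)$.
\end{defn}

The torus $\mathrm{Hom}(M,\C^*)$ acts on $\Quot(F,\mathbf v)$, and the fixed points are the graded submodules. By Lemma \ref{lem_max}(1), the graded submodules of finite codimension are exactly the configurations $N\sim F$. Thus they are specified by a condition at infinity alone.

Those with a given index function $h'$ form a closed subvariety of a product of Grassmannians. We take a variable $x_v$ for each vertex of $Q$ and put
\begin{equation}\label{eq_Z}
\ZZ_F=\ZZ_F(\x):=\sum_{h'}e\bigl(\{N\mid N\sim F,\ h_N=h'\}\bigr)\cdot\x^{h_F-h'} .
\end{equation}
We recover $\ZZ_F(\q)$ by giving the same value to the variables in each $M$-orbit. The series \eqref{eq_Z} does not change when $F$ is moved by an element of $\mathrm{GL}_r(K)$.

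Scaling one summand and localizing, we find
\begin{equation}\label{eq_mult}
\ZZ_{F\oplus F'}=\ZZ_F\cdot\ZZ_{F'} .
\end{equation}

A framing module $I$ of rank one has the basis $\{(v,w^m)\mid m\geq-h_I(v)\}$. This is its ground state crystal. A configuration $N\sim I$ is obtained by removing a finite set of basis vectors in such a way that the remaining ones span a submodule. So $\ZZ_I$ is a crystal melting partition function, as in \cite{MR,Nag}.

\section{Behavior at infinity and polygons}\label{sec_3}

We fix a framing module $F$ of rank $r$ and write $h:=h_F$.

\subsection{The ends of a module}

For an arrow $\alpha\colon u\to v$ we put
\begin{equation}\label{eq_m}
m(\alpha):=\dim F_v/\alpha F_u=h(v)-h(u)+r\varepsilon(\alpha).
\end{equation}
These numbers are non-negative, and their sum at each node is $r$. Let $\Gamma\subset G$ be the subgraph formed by the edges with $0<m(\alpha)<r$.

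\begin{prop}\label{prop_ends}
Outside a bounded set, $\Gamma$ is a disjoint union of finitely many half-infinite paths.
\end{prop}

\begin{proof}
Let $\chi\in R$ be a monomial. The finitely generated $R$-module $F/\chi F$ is killed by a product of ideals of divisors $D_i$ with $\pi_i(\chi)>0$. By (A3), the vertices at which it is non-zero lie within a bounded distance of
\[
B(\chi):=\bigcup_{\pi_i(\chi)>0}C_i .
\]
Let $\alpha$ be an arrow which lies in no matching $\pi_i$ with $\pi_i(\chi)=0$. By (A2), at the source of $\alpha$ the element $\chi$ is represented by a path starting with $\alpha$. All arrows act injectively on $F$. Hence $m(\alpha)=0$ if $\alpha$ is far enough from $B(\chi)$.

First take $\chi=\chi_{j-1}\chi_j$. At a sufficient distance from the boundary of $C_j$ and inside it, $m$ vanishes off $\pi_j$, and so equals $r$ on $\pi_j$. Therefore $\Gamma$ lies within a bounded distance of the rays $\R_{\geq0}z_j$.

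Next take $\chi=\chi_j$. Within any fixed distance of $\R_{\geq0}z_j$ and far enough from the origin, $m$ vanishes off $\pi_j\cup\pi_{j+1}$. There $\Gamma$ is contained in the symmetric difference of the two matchings. The values of $m$ on two consecutive edges of this symmetric difference add up to $r$, so either both edges lie in $\Gamma$ or neither does.

On the torus, the symmetric difference is a disjoint union of simple closed curves. At every vertex of $Q/M$, the element $\chi_j$ is represented by a closed path of class $z_j\neq0$ which crosses none of these curves. Hence none of them bounds a disc, and all of them are parallel to $z_j$. Their lifts are periodic lines of direction $z_j$. Only finitely many of these come within a given distance of the ray, and the claim follows.
\end{proof}

We call these paths the \emph{ends} of $F$, and number them $1,\dots,n$ counterclockwise. A union $D$ of faces of $Q$ is called an \emph{admissible disc} if it is a closed disc, contains the part of $\Gamma$ which is not on the ends, and meets each end in a non-empty initial segment.

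Every bounded set lies in the interior of an admissible disc. To see this, start with a large finite connected set of nodes. Add the initial segment of each end up to its last node in the set. Then add the finite components of the complement. The resulting set is connected and has connected complement, so the edges leaving it are dual to a simple cycle in $Q$. This cycle bounds the required disc.

For an admissible disc $D$, let $\Omega_D$ be the complement of its interior. The ends cut $\Omega_D$ into \emph{sectors}. Sector $i$ lies between the ends $i$ and $i+1$, and sector $0$ is the same as sector $n$. If $n=0$ there is a single sector. Each face in $\Omega_D$ is cut by at most one end. So the vertices in a sector are connected by arrows of that sector, and all these arrows have $m\in\{0,r\}$.

\subsection{Polygons}

\begin{defn}
For $0\leq k\leq n$, let $\PP_{n,k}$ be the projective variety of chains of lattices
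\[
\Lambda=L_0\subset L_1\subset\dots\subset L_n=w^{-k}\Lambda,\qquad wL_i\subset L_{i-1}.
\]
We call such a chain a \emph{polygon}. Its \emph{type} is $a=(a_i)$, where $a_i:=\dim L_i/L_{i-1}$. We write $\PP(a)$ for the variety of polygons of type $a$.
\end{defn}

We have $0\leq a_i\leq r$ and $\sum a_i=rk$. The $i$-th step is called \emph{trivial} if $a_i\in\{0,r\}$. We can delete a trivial step by omitting $L_i$ and, if $a_i=r$, multiplying the later lattices by $w$. This identifies $\PP(a)$ with $\PP(a')$ whenever $a$ and $a'$ differ by trivial steps.

A \emph{walk} in $Q$ may use arrows in both directions. We give the weight $\varepsilon(\alpha)$ to a step along $\alpha$, and the weight $1-\varepsilon(\alpha)$ to a step against $\alpha$. Let $v_0,\dots,v_l=v_0$ be a closed walk with weights $\varepsilon_1,\dots,\varepsilon_l$, and let $N$ be a configuration with $N_{v_0}=\Lambda$. By \eqref{eq_conf}, the lattices
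\begin{equation}\label{eq_walk}
L_i:=w^{-(\varepsilon_1+\dots+\varepsilon_i)}N_{v_i}
\end{equation}
form a polygon. If $N$ has index function $h$, a step along $\alpha$ has type $m(\alpha)$, and a step against $\alpha$ has type $r-m(\alpha)$.

Two consecutive edges of an end are arrows which cross it in opposite directions, and their values of $m$ add up to $r$. So all steps which cross the $i$-th end counterclockwise have the same type $a_i$, with $0<a_i<r$. We call $a=(a_1,\dots,a_n)$ the \emph{type} of $F$.

The lattices of $F$ in a sector are homothetic. We move $F$ by $\mathrm{GL}_r(K)$ so that those in sector $0$ are homothetic to $\Lambda$. Any configuration with this property at almost all vertices of sector $0$ is called \emph{normalized}. Now $h(v)\equiv a_1+\dots+a_i$ modulo $r$ for $v$ in sector $i$. In particular $\sum a_i=rk$ for an integer $k$. For $b=(L_i)\in\PP(a)$ we put
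\begin{equation}\label{eq_E}
E^b_v:=w^{-(h(v)-a_1-\dots-a_i)/r}L_i\qquad(v\text{ in sector }i).
\end{equation}
The formulas for $i=0$ and $i=n$ agree.

\begin{lem}\label{lem_ext}
Let $D$ be an admissible disc. The map $b\mapsto E^b$ is a bijection from $\PP(a)$ onto the set of normalized configurations on $\Omega_D$ with index function $h$. If the walk $\partial D$ starts in sector $0$, then the polygon of $E^b$ along it is $b$, up to an overall power of $w$ and trivial steps.
\end{lem}

\begin{proof}
Consider a family of lattices with index function $h$. For an arrow with $m\in\{0,r\}$, condition \eqref{eq_conf} says that the two lattices are homothetic. So the conditions inside the sectors say that the family has the form \eqref{eq_E}, with lattices $L_i$ of index $a_1+\dots+a_i$.

Let $u\to v$ be a step of weight $\varepsilon'$ crossing the $i$-th end counterclockwise. Then $a_i=h(v)-h(u)+r\varepsilon'$. Hence $w^{\varepsilon'}E_u$ and $E_v$ are obtained from $L_{i-1}$ and $L_i$ by the same power of $w$. So \eqref{eq_conf} for this step says that $L_{i-1}\subset L_i\subset w^{-1}L_{i-1}$. This proves the first claim. The second follows because $\partial D$ crosses each end once and its other steps are trivial.
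\end{proof}

\subsection{Every polygon comes from a module}

\begin{thm}\label{thm_class}
For each $b\in\PP(a)$ there is a unique framing module $F^b$ with $F^b\sim E^b$. The map $b\mapsto F^b$ is a bijection from $\PP(a)$ onto the set of normalized framing modules whose index function equals $h$ at almost all vertices.
\end{thm}

\begin{proof}
Fix an admissible disc $D$ and write $E=E^b$. There are finitely many sectors, so there is an integer $c$ with $w^cF_v\subset E_v\subset w^{-c}F_v$ on $\Omega_D$.

We claim that there is a finite set $S$ of vertices, containing those of $D$, such that every path from a vertex $u\notin S$ to a vertex $y\in D$ maps $F_u$ into $w^{2c}F_y$. Indeed, $F$ is generated at finitely many vertices $g$, so the image of $F_u$ is spanned by images of the $F_g$ under paths $g\to u\to y$. These paths are long if $u$ is far away. By \eqref{eq_long} and (A2), each is then a fixed path $g\to y$ times a high power of $w$.

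It follows that every path from $u\notin S$ to $v\in\Omega_D$ maps $E_u$ into $E_v$. This is clear if the path avoids $D$. Otherwise it maps $E_u\subset w^{-c}F_u$ into $w^cF_v\subset E_v$.

Let $N\subset w^{-c}F$ be the submodule generated by the $E_u$ with $u\notin S$. Then $N_v=E_v$ for $v\notin S$. Since $A$ is Noetherian, $N$ is a finitely generated configuration. Lemma \ref{lem_max}(2) now gives $F^b$. The bijectivity follows from Lemma \ref{lem_ext}, applied to a sufficiently large disc.
\end{proof}

We define the \emph{polygon of $F$} to be the $b\in\PP(a)$ with $F=F^b$.

Let $J_1,\dots,J_r$ be $k$-element subsets of $\{1,\dots,n\}$ such that each $i$ lies in exactly $a_i$ of them. They define the \emph{split polygon}
\[
c(J_1,\dots,J_r)\in\PP(a),\qquad L_i:=\bigoplus_{s=1}^rw^{-|J_s\cap[1,i]|}\,\mathcal O .
\]
By uniqueness, its framing module is invariant under the diagonal torus of $\mathrm{GL}_r(\C)$. Therefore
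\begin{equation}\label{eq_split}
F^{c(J_1,\dots,J_r)}=I_{J_1}\oplus\dots\oplus I_{J_r}.
\end{equation}
Here $I_J$ is the rank one framing module determined by
\begin{equation}\label{eq_IJ}
h_{I_J}(v)=|J\cap[1,i]|+\frac{h(v)-a_1-\dots-a_i}{r}\qquad\text{for almost all $v$ in sector $i$.}
\end{equation}

\section{Torus fixed points and Chevalley operators}\label{sec_4}

In this section $n$, $k$ and the type $a$ are arbitrary, and trivial steps are allowed.

\subsection{The action of $\mathfrak{gl}_n$}

Let $f$ be a $\Q$-valued constructible function on $\PP_{n,k}$, and let $1\leq i<n$. We put
\[
(\mathsf e_i^{(d)}f)(L)=\int_{L'_i\subset L_i}f(L'),\qquad
(\mathsf f_i^{(d)}f)(L)=\int_{L'_i\supset L_i}f(L').
\]
The integrals are over the polygons $L'$ which differ from $L$ only in the $i$-th lattice, the inclusion having colength $d$. We omit $d$ when it is $1$.

If the other lattices are fixed, $L_i$ may be any subspace between
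\[
L_i^-:=L_{i-1}+wL_{i+1}\quad\text{and}\quad L_i^+:=L_{i+1}\cap w^{-1}L_{i-1},
\]
because $wL_i^+\subset L_i^-$. Hence $\mathsf e_i^d=d!\,\mathsf e_i^{(d)}$ and $\mathsf f_i^d=d!\,\mathsf f_i^{(d)}$.

\begin{lem}\label{lem_gl}
These operators define an action of $\mathfrak{gl}_n$ in which the functions on $\PP(a)$ have weight $a$.
\end{lem}

\begin{proof}
In $(\mathsf e_i\mathsf f_i-\mathsf f_i\mathsf e_i)f(L)$, the contributions of a polygon $L''\neq L$ cancel. Indeed, each term has a unique intermediate lattice, namely $L_i\cap L''_i$ and $L_i+L''_i$. The contributions of $L''=L$ are the Euler characteristics of two projective spaces. They give the factor
\[
\dim L_i/L_i^--\dim L_i^+/L_i .
\]
This equals $a_i-a_{i+1}$, since $w$ induces an isomorphism $L_{i+1}/L_i^+\to L_i^-/L_{i-1}$.

Let $i\neq j$. Take polygons $L$ and $L''$ which differ only by inclusions $L''_i\subset L_i$ and $L''_j\supset L_j$ of colength one. To prove $[\mathsf e_i,\mathsf f_j]=0$, we check that making only one of the two changes again gives a polygon. This is clear for $|i-j|>1$. For $j=i+1$ it follows from
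\[
wL_{i+1}\subset wL''_{i+1}\subset L''_i\subset L_i\subset L_{i+1}\subset L''_{i+1}.
\]
For $j=i-1$, exchange $L$ and $L''$.

There are finitely many types, so all $\mathsf e_i$ and $\mathsf f_i$ are nilpotent. The Serre relations now follow from the representation theory of $\mathfrak{sl}_2$, applied to the adjoint action on operators.
\end{proof}

There is exactly one polygon of type $(r^k,0^{n-k})$. Let $\delta$ be its characteristic function, and let $\V_{n,k}$ be the module generated by $\delta$. All $\mathsf e_i$ kill $\delta$, so $\V_{n,k}$ is the irreducible module of highest weight $(r^k)$. Let $\V(a)$ be its weight space of weight $a$. Then
\begin{equation}\label{eq_dim}
\dim\V(a)=|\Tab(a)|,
\end{equation}
where $\Tab(a)$ is the set of semistandard tableaux with $k$ rows, $r$ columns and content $a$.

\begin{lem}\label{lem_triv}
If $a$ and $a'$ differ by trivial steps, the identification $\PP(a)=\PP(a')$ identifies $\V(a)$ with $\V(a')$.
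\end{lem}

\begin{proof}
The identification which changes two adjacent entries $(0,d)$ into $(d,0)$ is given on functions by $\mathsf e_i^{(d)}$, with inverse $\mathsf f_i^{(d)}$. The one which changes $(d,r)$ into $(r,d)$ is given by $\mathsf e_i^{(r-d)}$, with inverse $\mathsf f_i^{(r-d)}$. In each case the integral is over a single point.

So we may assume that $a'=(a,0)$ or $a'=(r,a)$. The space $\V(a')$ is spanned by monomials in the $\mathsf f_i$ applied to $\delta$. For reasons of weight, these do not involve $\mathsf f_n$ in the first case, or $\mathsf f_1$ in the second. They are therefore the monomials which span $\V(a)$.
\end{proof}

\subsection{Fillings of a polygon}

By a \emph{diagram} we mean a finite contractible cell complex $D$ in the plane with the following data. Each edge $\alpha$ is oriented and carries an integer $\varepsilon(\alpha)$. Each face is bounded by an oriented simple cycle on which $\varepsilon$ has sum $1$. Finally, a starting point $v_0$ is chosen for the walk around the outside of $D$. This walk may repeat vertices and edges.

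Configurations on $D$ are defined by \eqref{eq_conf}, and their boundary polygons by \eqref{eq_walk}. Let $h'$ be an integer function on the vertices with $h'(v_0)=0$. It determines the type $a$ of the boundary polygon. For $b\in\PP(a)$ we put
\[
f_{D,h'}(b):=e\bigl(\{\text{configurations on $D$ with index function $h'$ and boundary $b$}\}\bigr).
\]

\begin{prop}\label{prop_disc}
We have $f_{D,h'}\in\V(a)$.
\end{prop}

\begin{proof}
We may assume that the numbers $m(\alpha)$ defined by $h'$ as in \eqref{eq_m} lie in $[0,r]$, since otherwise the function is zero. We use induction on the number of edges. The claim is trivial if $D$ is a point.

Suppose that $D$ is a tree. Remove a leaf other than $v_0$, and let $f'$ be the function of the smaller diagram. The boundary of $D$ has two more steps $L\subset L'\subset L''$, of types $d$ and $r-d$. The function $f_{D,h'}$ is $f'$ times the characteristic function of the condition $L''=w^{-1}L$. It is obtained from $f'$ by inserting the trivial steps $(0,r)$ and applying $\mathsf e_i^{(d)}$ at the middle lattice. So it lies in $\V(a)$ by Lemma \ref{lem_triv}.

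Now suppose that $D$ has a face. Remove an edge which lies between a face and the outside, together with that face. Let $f'$ be the function of the smaller diagram. In its boundary walk, the removed edge is replaced by the other $l$ edges of the face. Number the lattices along these edges $L_0\subset\dots\subset L_l$. Then $f_{D,h'}$ is obtained by integrating $f'$ over $L_1,\dots,L_{l-1}$ and imposing \eqref{eq_conf} for the removed edge. There are two cases.

If the $l$ steps go along the arrows, the new step is $L_0\subset L_l$, and the condition is $wL_l\subset L_0$. This implies $wL_j\subset L_0$ for all $j$. So we may integrate out one lattice at a time, imposing at each stage that the shorter chain is a polygon. To integrate out the lattice between two steps of types $d$ and $d'$, we apply $\mathsf f_i^{(d)}$ and delete the resulting step of type $0$.

If the $l$ steps go against the arrows, the new step is $L_0\subset w^{l-1}L_l$, and this inclusion is the condition. It implies $L_0\subset w^{j-1}L_j$ for all $j\geq1$. Again we may integrate out one lattice at a time. Each stage consists of applying $\mathsf e_i^{(r-d)}$ and deleting the resulting step of type $r$.

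In both cases the claim follows from Lemma \ref{lem_triv}.
\end{proof}

\subsection{A triangular basis}

For $b=(L_i)\in\PP(a)$ and $T\in\Tab(a)$, we define functions of $0\leq i\leq n$ and $0\leq j\leq k$ by
\begin{align*}
g_b(i,j)&:=\dim\,(L_i\cap w^{-j}\Lambda)/\Lambda,\\
g_T(i,j)&:=\sharp\{\text{entries $\leq i$ in the first $j$ rows of $T$}\}.
\end{align*}
The function $g_T$ determines $T$. Put $\PP_T:=\{b\in\PP(a)\mid g_b=g_T\}$. If $T_1,\dots,T_r$ are the columns of $T$, then the split polygon $c_T:=c(T_1,\dots,T_r)$ lies in $\PP_T$.

\begin{prop}\label{prop_basis}
Choose a point $b_T\in\PP_T$ for each $T\in\Tab(a)$. The evaluations at the $b_T$ form a basis of $\V(a)^*$. The evaluation at any $b\in\PP(a)$ is an integral combination of them.
\end{prop}

\begin{proof}
Let $D$ be the triangulated rectangle with vertices $(i,j)$, where $0\leq i\leq n$ and $0\leq j\leq k$. It has arrows $(i,j)\to(i+1,j)$ and $(i,j)\to(i,j+1)$ with $\varepsilon=0$, and arrows $(i+1,j+1)\to(i,j)$ with $\varepsilon=1$. We start the boundary walk at $(0,0)$ and go first towards $(0,k)$.

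For the index function $g_T$, the steps on three sides of $D$ are trivial. So $f_T:=f_{D,g_T}$ lies in $\V(a)$, by Proposition \ref{prop_disc} and Lemma \ref{lem_triv}. Explicitly, $f_T(b)$ is the Euler characteristic of the variety of configurations $N$ with index function $g_T$ and
\[
N_{i,0}=N_{0,j}=\Lambda,\qquad N_{n,j}=w^{-j}\Lambda,\qquad N_{i,k}=L_i .
\]
Any configuration with these boundary values satisfies $N_{i,j}\subset L_i\cap w^{-j}\Lambda$. The lattices on the right themselves form such a configuration. Hence $f_T(b)=0$ unless $g_T\leq g_b$, and $f_T(b)=1$ if $g_T=g_b$.

Thus the integer matrix $(f_T(b_{T'}))$ is unitriangular. By \eqref{eq_dim}, the $f_T$ form a basis of $\V(a)$. They take integer values, and both claims follow.
\end{proof}

\begin{defn}\label{defn_n}
For $b\in\PP(a)$, let $n_T(b)$ be the integers such that
\begin{equation}\label{eq_n}
f(b)=\sum_{T\in\Tab(a)}n_T(b)\,f(c_T)\qquad\text{for all }f\in\V(a).
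\end{equation}
\end{defn}

They are computed from the finitely many Euler characteristics $f_T(b)$ by solving a unitriangular system.

\section{Computation of the generating function}\label{sec_5}

\subsection{The main formula}

\begin{thm}\label{thm_main}
Let $A$ be the Jacobi algebra of a consistent dimer model. Let $F$ be a framing module of rank $r$, with type $a$ and polygon $b$. Then
\[
\ZZ_F=\sum_{T\in\Tab(a)}n_T(b)\cdot\x^{d_T}\cdot\prod_{s=1}^r\ZZ_{I_{T_s}},\qquad d_T:=h_F-\sum_{s=1}^rh_{I_{T_s}},
\]
where the crystals $I_J$ are given by \eqref{eq_IJ} and the integers $n_T(b)$ by \eqref{eq_n}.
\end{thm}

\begin{proof}
Let $h'$ be a function equal to $h=h_F$ at almost all vertices. For $b'\in\PP(a)$ put
\[
f_{h'}(b'):=e\bigl(\{N\mid N\sim F^{b'},\ h_N=h'\}\bigr).
\]
Take an admissible disc $D$ such that $h'=h$ on $\Omega_D$. By Lemma \ref{lem_ext}, a configuration $N$ with index function $h'$ satisfies $N\sim F^{b'}$ if and only if it equals $E^{b'}$ on all of $\Omega_D$. So these $N$ are the configurations on $D$ with index function $h'$ and boundary $b'$, up to an overall power of $w$ and trivial steps. By Proposition \ref{prop_disc} and Lemma \ref{lem_triv}, we have $f_{h'}\in\V(a)$.

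The space $\V(a)$ does not depend on $D$ or $h'$. So we can define a linear map from $\V(a)^*$ to formal series by
\[
\Psi(\varphi):=\sum_{h'}\varphi(f_{h'})\cdot\x^{h-h'} .
\]
By \eqref{eq_Z}, it sends the evaluation at $b'$ to
\begin{equation}\label{eq_Psi}
\Psi(\mathrm{ev}_{b'})=\x^{h-h_{F^{b'}}}\cdot\ZZ_{F^{b'}} .
\end{equation}
Apply $\Psi$ to the identity $\mathrm{ev}_b=\sum_Tn_T(b)\,\mathrm{ev}_{c_T}$, and use \eqref{eq_split} and \eqref{eq_mult}.
\end{proof}

\subsection{Linear relations}

We use Spaltenstein's theorem (\cite{Spa}, see also \cite{FKK}): \emph{the closures of the sets $\PP_T$, $T\in\Tab(a)$, are the distinct irreducible components of $\PP(a)$.} The components are stable under $\mathrm{GL}_r(\mathcal O)$, which acts through a connected algebraic group.

\begin{lem}\label{lem_family}
If $F^{b}$ and $F^{b'}$ have the same index function, then $b$ and $b'$ lie on a common irreducible component of $\PP(a)$.
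\end{lem}

\begin{proof}
We extend scalars from $\C[w]$ to $\mathcal O$. The graded endomorphism ring of the projective module $P_v$ is then the local ring $\mathcal O$. So every finitely generated graded projective module is a sum of modules $P_v$.

Take a resolution $0\to P^1\to P^0\to F^b\to0$ by such sums. The multiplicity of $P_v$ in $P^0$ minus that in $P^1$ is $\sum_i(-1)^i\dim\mathrm{Tor}_i(S_v,F^b)$, where $S_v$ is the simple right module at $v$. We compute this number from a finite projective resolution of $S_v$. The result is a complex of sums of lattices $F^b_u$, inside an exact complex of $K$-vector spaces which does not depend on $b$. Its Euler characteristic depends only on the indices of the lattices, as one sees by comparing two such complexes with their intersection.

Hence, after adding identity maps, $F^b$ and $F^{b'}$ are the cokernels of injections $\phi_0,\phi_1\colon P^1\to P^0$ with the same source and target. Put $\phi_t:=(1-t)\phi_0+t\phi_1$, and take a large admissible disc $D$. At each vertex of $\partial D$, the maps $\phi_0$ and $\phi_1$ are injective modulo $w$, because their cokernels are torsion-free. The same is true of $\phi_t$ for $t$ in a Zariski open set $B\subset\C$ containing $0$ and $1$. So at these vertices the cokernels are free $\C[B][[w]]$-modules of rank $r$.

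Each step of $\partial D$ is represented by an arrow or by the complementary path in a face, and the product of these two is $w$. Thus, after choosing a basis at the starting vertex, we get a polygon for each $t\in B$. The type of each step is upper semicontinuous in $t$ and the sum of the types is constant. So the type is constant, and we get a morphism $B\to\PP(a)$. Its values at $0$ and $1$ lie in the $\mathrm{GL}_r(\mathcal O)$-orbits of $b$ and $b'$. Since $B$ is irreducible, the claim follows.
\end{proof}

Let $\mathcal M$ be the abelian group generated by the series $\x^{h-h_{F'}}\ZZ_{F'}$, where $F'$ runs over all framing modules of rank $r$ with $h_{F'}=h$ at almost all vertices. Let $H$ be the set of index functions of these modules.

Let $\Z[\mathrm{Gr}(k,n)]$ be the ring generated by the maximal minors $\Delta_J$ of a generic $n\times k$ matrix. We denote its part of weight $a$ by $\Z[\mathrm{Gr}(k,n)]_a$.

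\begin{thm}\label{thm_rel}
\textup{(1)} We have $|H|=|\Tab(a)|$. If we choose any one module for each element of $H$, their series form a basis of $\mathcal M$.

\noindent\textup{(2)} There is an isomorphism
\[
\Z[\mathrm{Gr}(k,n)]_a\overset{\sim}{\longrightarrow}\mathcal M,\qquad
\prod_{s=1}^r\Delta_{J_s}\longmapsto\x^{h-\sum_sh_{I_{J_s}}}\prod_{s=1}^r\ZZ_{I_{J_s}} .
\]
In particular, the integers in Theorem \ref{thm_main} are uniquely determined by $\ZZ_F$.
\end{thm}

\begin{proof}
(1) Choose $b_T\in\PP_T$ lying on no other irreducible component. By Lemma \ref{lem_family}, the index functions $h^T$ of the modules $F^{b_T}$ are distinct. By \eqref{eq_Psi},
\[
\Psi(\mathrm{ev}_{b_T})=\x^{h-h^T}(1+\text{terms of positive degree}).
\]
So these series are linearly independent, and $\Psi$ is injective. They generate $\mathcal M$ by Theorem \ref{thm_class} and Proposition \ref{prop_basis}.

Expand $\x^{h-h_{F'}}\ZZ_{F'}$ in this basis, and order the exponents componentwise. If $h-h^T$ is minimal among the basis elements which occur, it is a minimal exponent of the sum. But the sum has a least exponent $h-h_{F'}$, with coefficient $1$. Hence $h_{F'}=h^T$ for one $T$. This $T$ has coefficient $1$, and all the others which occur have larger exponents. Thus $H=\{h^T\}$, and any other choice of modules changes the basis by a unitriangular integer matrix.

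(2) The split polygons are the fixed points of the diagonal torus of $\mathrm{GL}_r(\C)$ in $\PP_{n,k}$. The functions on this finite set form the space $(\wedge^k\Q^n)^{\otimes r}$. The functions in $\V_{n,k}$ are torus invariant. So, by localization, restriction to split polygons intertwines $\mathsf e_i$ and $\mathsf f_i$ with the standard action of $\mathfrak{gl}_n$. It sends $\delta$ to the $r$-th tensor power of the highest weight vector.

This identifies $\V_{n,k}^*$ with the part of degree $r$ of the Pl\"ucker ring over $\Q$. The evaluation at $c(J_1,\dots,J_r)$ becomes $\prod_s\Delta_{J_s}$. By Proposition \ref{prop_basis}, the evaluations at split polygons generate the same abelian group as all the $\mathrm{ev}_{b'}$. The injective map $\Psi$ sends this group onto $\mathcal M$.
\end{proof}

\begin{cor}
An element of $\mathcal M$ is determined by the coefficients of the finitely many monomials $\x^{h-h'}$ with $h'\in H$.
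\end{cor}

\subsection{The topological vertex in rank $r$}

For the honeycomb dimer model we have $A=\C[x_1,x_2,x_3]$ and $w=x_1x_2x_3$. A framing module of rank one is, up to a shift, the monomial ideal of the minimal $3$-dimensional Young diagram with three given legs $\lambda,\mu,\nu$. When all variables are set equal to $q$, its series is the topological vertex
\[
V_{\lambda\mu\nu}(q):=\sum_{\pi}q^{|\pi\setminus\pi_{\min}|},
\]
the sum being over the $3$-dimensional Young diagrams with these legs.

Let $M(q):=\prod_{m>0}(1-q^m)^{-m}$. By the vertex operator computation of \cite{ORV}, the quotient $V_{\lambda\mu\nu}(q)/M(q)$ is a power of $q$ times a finite sum of products of specialized skew Schur functions. It is a rational function whose poles are roots of unity. Theorem \ref{thm_main} therefore gives the following.

\begin{cor}\label{cor_vertex}
Let $F$ be a torsion-free coherent sheaf on $\C^3$ of rank $r$ and homological dimension at most one, equivariant for the torus $\{t_1t_2t_3=1\}$. Then
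\[
\sum_me\bigl(\Quot(F,m)\bigr)q^m=\sum_{T\in\Tab(a)}n_T(b)\,q^{|d_T|}\prod_{s=1}^rV_{\lambda(T_s)\mu(T_s)\nu(T_s)}(q),
\]
where $|d_T|:=\sum_vd_T(v)$ and $\lambda(J),\mu(J),\nu(J)$ are the legs of $I_J$. In particular, this series is $M(q)^r$ times a rational function whose poles are roots of unity.
\end{cor}

Let $G_0$ be a finite subgroup of the torus. If we specialize the variables $x_v$ according to the characters of $G_0$, we get the same formula for $[\C^3/G_0]$. The factors are then the orbifold vertices of \cite{BCY}, normalized to have constant term $1$.

\section{Remarks}\label{sec_6}

\subsection{Rank two}

Let $r=2$. For any index function $h'$, the edges with $m=1$ form disjoint loops and arcs, and the arcs join the ends in pairs. A configuration assigns a homothety class to each complementary region. Given the class just outside a loop, the class just inside it ranges over $\mathbb P^1$. Hence $f_{h'}(b)=2^{\sharp\text{loops}}$ if $b$ gives the same class to any two sectors lying in the same region, and $f_{h'}(b)=0$ otherwise. These are double dimer weights, as in \cite{GKY}.

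\begin{ex}
Let $F$ be the cokernel of $(x_1,x_2,x_3)\colon\mathcal O_{\C^3}\to\mathcal O_{\C^3}^{\oplus3}$. The vertices of $Q$ are the elements $v\in\Z^3/\Z(1,1,1)$. The three generators give three distinct lines $\ell_i\subset\C^2$. If the smallest coordinate of $v$ occurs only in position $i$, then $F_v$ is homothetic to $\Lambda+w^{-1}\ell_i$. If it occurs more than once, then $F_v$ is homothetic to $\Lambda$.

So $F$ has six ends. We number them so that $L_1,L_3,L_5$ are homothetic and $L_0,L_2,L_4$ lie in three distinct classes. The only pairing of the ends allowed by $b$ is $(16)(23)(45)$. The split polygon $c(124,356)$ allows this pairing and $(16)(25)(34)$. The split polygon $c(123,456)$ allows only the latter. Hence $F$ corresponds to
\[
\Delta_{124}\Delta_{356}-\Delta_{123}\Delta_{456} .
\]

Let $I=(x_1,x_2)$, and let the ends $3$ and $4$ be those along the $x_3$-axis. The two split modules are $t_3^{-1}\mathcal O_{\C^3}\oplus t_3I$ and $t_3^{-1}I\oplus t_3\mathcal O_{\C^3}$. The first has the same equivariant $K$-class as $F$. The difference of the two classes is $(1+t_3^{-1})\prod_i(1-t_i)$, which is the class of two points. Since $\ZZ_I(q)=M(q)/(1-q)$, we obtain
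\[
\ZZ_F(q)=(1-q^2)\cdot\frac{M(q)^2}{1-q}=(1+q)\,M(q)^2,
\]
in agreement with \cite{GKY}.
\end{ex}

\subsection{What is not covered}

All our results concern unweighted Euler characteristics. In rank one the fixed points are isolated, and the Behrend function of a symmetric obstruction theory contributes only signs. That argument does not apply in higher rank, and we make no claim about the weighted invariants. We have also assumed throughout that $F$ is equivariant and torsion-free.

\end{document}
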